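\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{charter,eulervm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\coz}{coz}
\newcommand{\Arch}{\mathbf{Arch}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title[Pointwise completeness without a unit]{Pointwise Completeness\\ in Arbitrary Archimedean $\ell$-Groups}
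\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{archimedean $\ell$-group, pointwise supremum, epicomplete object, $P$-frame, reduced $f$-ring}
\subjclass[2020]{06F20, 06D22; 06F25, 46A40, 03E05}

\begin{abstract}
Call a supremum in an archimedean $\ell$-group pointwise if no homomorphism destroys it, and call the group pointwise complete ($\sigma$-complete) if each (countable) subset having a supremum in an extension has a pointwise supremum in the group itself. Ball, Hager, and Walters-Wayland described these groups assuming divisibility and a weak unit. We classify them with neither assumption.

The pointwise $\sigma$-complete groups are classified by a Boolean $\sigma$-ring, local systems of denominators, and a cocycle. The denominators measure the failure of divisibility. The cocycle can be removed whenever the group is generated as a kernel by $\aleph_1$ elements, and this bound is exact: in ZFC, a single $\sigma$-ring with $\aleph_2$ generators carries $2^{\aleph_2}$ nonisomorphic divisible examples.

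It follows that there are epicomplete archimedean $\ell$-groups with no compatible reduced $f$-ring multiplication, a fact which Hager proved under a set-theoretic hypothesis that he conjectured to be necessary. The least cardinality of such a group is $\max(\aleph_2,2^{\aleph_0})$. Finally, pointwise completeness for subsets of size $\aleph_1$ already implies full pointwise completeness, and the groups having it are the products of a group of real-valued and a group of integer-valued functions on ccc boolean frames.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A supremum of continuous functions may or may not be calculated point by point. Ball, Hager, and Walters-Wayland \cite{BHW} found that the distinction is algebraic. In the category $\W$ of archimedean $\ell$-groups with designated weak unit, the suprema which are pointwise in the Madden representation are those preserved by every morphism. Their main theorem \cite[7.3.2]{BHW} says that a divisible $\W$-object is pointwise $\sigma$-complete iff it is $\cR L$ for a $P$-frame $L$, and it makes the parallel assertion for pointwise completeness and boolean frames. Ball \cite{Ball18} later carried the countable theory over to truncated groups, in which a truncation does the work of the unit.

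Preservation by morphisms makes sense in the category $\Arch$ of all archimedean $\ell$-groups, and our purpose is to prove the theorem there. The main result is Theorem \ref{Thm:main}: an archimedean $\ell$-group is pointwise $\sigma$-complete iff it is conditionally and laterally $\sigma$-complete iff it is the group of sections of an \emph{atlas} on a Boolean $\sigma$-ring. The atlas is unique up to an explicit equivalence. In the presence of a unit this says that the pointwise $\sigma$-complete objects are exactly the groups
\[
\left\{f\in\cR L : f\left(\bR\smallsetminus\tfrac1n\bZ\right)\le j_n \text{ for all } n\right\},
\]
where $L$ is a Lindel\"of $P$-frame and the elements $j_n\in L$ satisfy $j_m\vee j_n=j_{\gcd(m,n)}$. The divisible case of \cite{BHW} is the case in which every $j_n$ is $\top$.

In the absence of a unit, groups of this kind are glued along a cocycle, and one would like to know whether the cocycle can always be removed. For divisible groups this turns out to be an old question in a new form. The divisible groups of Theorem \ref{Thm:main} are the epicomplete objects of $\Arch$ \cite{BH90}. Ball, Hager, Johnson, and Kizanis \cite{BHJK} asked whether these always have a representation like that of the unital ones. Hager \cite{Hager15} showed that, under a set-theoretic condition weaker than the continuum hypothesis, some of them admit no compatible reduced $f$-ring multiplication, and he conjectured the converse implication. We show that such a multiplication exists iff the cocycle can be removed. This can always be done for groups generated as kernels by $\aleph_1$ elements, and it fails at $\aleph_2$ in ZFC (Theorem \ref{Thm:sharp}). Thus Hager's conclusion needs no hypothesis, and the conjectured converse is false in any model in which his condition fails. The free epicomplete group on $\aleph_2$ generators is already a counterexample.

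For uncountable suprema there is no twisting, and no hierarchy of cardinals either. Theorem \ref{Thm:complete} shows that pointwise completeness for subsets of size $\aleph_1$ is the same as pointwise completeness, and lists the groups which have it. It also shows that the boolean frames in \cite[7.3.2]{BHW} must be taken to be Lindel\"of.

Several of our tools have antecedents. Proposition \ref{Prop:Fremlin} is the $\ell$-group form of a theorem of Fremlin \cite{Fremlin75} on Riesz spaces. The description of an $\ell$-group by denominators goes back to Goodearl and Handelman \cite{GH}, who treated norm-complete groups with strong unit; see also \cite{AMS}. The first step of Proposition \ref{Prop:unital} is a Loomis-Sikorski theorem for $\ell$-groups, for which see \cite{Abbadini}. Lemma \ref{Lem:mult} is of the kind used by Conrad \cite{Conrad74} to compare $f$-ring multiplications. Our cocycles are those of the theory of line bundles. Section \ref{Sec:examples} uses the simplest case of the free set theorem, and an invariant modeled on the $\Gamma$-invariant of almost free groups \cite{EM}.

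Here is the plan of the article. Section \ref{Sec:prelim} fixes notation, and Section \ref{Sec:sups} introduces pointwise suprema in $\Arch$. Section \ref{Sec:denom} determines the local structure of our groups and Section \ref{Sec:glue} assembles the pieces. Section \ref{Sec:examples} constructs the twisted examples. These strands come together in Section \ref{Sec:main}, which contains the main theorems and their corollaries.

\section{Preliminaries}\label{Sec:prelim}

We work in ZFC, and $\bN=\{1,2,\dots\}$. We rely on \cite{Darnel} for $\ell$-groups and on \cite{Jech} for set theory.

\subsection{Archimedean $\ell$-groups}

All $\ell$-groups, including all extensions, are archimedean, and $\Arch$ has the $\ell$-homomorphisms as its morphisms. A \emph{kernel} of $G$ is a convex $\ell$-subgroup $K$ for which $G/K$ is archimedean. Equivalently, for $f,g\in G^+$, if $(nf-g)^+\in K$ for all $n$ then $f\in K$. We write $\lambda(G)$ for the least cardinality of a subset of $G$ lying in no proper kernel.

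A \emph{disjoint} set is a set of pairwise disjoint elements of $G^+$. We call $G$ \emph{universally $\sigma$-complete} if it is both conditionally and laterally $\sigma$-complete, that is, if a nonempty countable subset has a join whenever it is bounded above or disjoint. Three classical facts will be used.

\begin{enumerate}
\item[(F1)] Every $G$ has an essential extension in which all nonempty bounded sets and all nonempty disjoint sets have joins. A weak unit of $G$ remains one in the extension \cite{Bernau,Conrad71}.

\item[(F2)] Let $u$ be a weak unit of $G$. Then $G$ may be identified with a set of continuous functions $X\to[-\infty,\infty]$ on a compact Hausdorff space, each finite on a dense set, with $u=1$. The lattice operations are pointwise, and sums are pointwise wherever the summands are finite. For each nonempty open set there is an element $0<h\le u$ vanishing outside it. This is the Yosida representation \cite{HR}.

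\item[(F3)] If $G$ is conditionally $\sigma$-complete then each principal polar $a=g^{\perp\perp}$ is a cardinal summand. The projection onto it is given by $P_af=\bigvee_n(f\wedge n|g|)$ for $f\in G^+$ \cite{Darnel}.
\end{enumerate}

\subsection{Functions on a Boolean $\sigma$-ring}

A \emph{Boolean $\sigma$-ring} is a relatively complemented distributive lattice $B$ with least element $\bot$ and countable joins. Each $\dn a$, $a\in B$, is then a Boolean $\sigma$-algebra. We write $\cH B$ for the frame of $\sigma$-ideals of $B$.

By the Loomis-Sikorski Theorem, a Boolean $\sigma$-algebra $A$ is a quotient $\Sigma/\mathcal N$ of a $\sigma$-algebra of sets by a $\sigma$-ideal. We write $\cR A$ for the $f$-ring of $\Sigma$-measurable real functions modulo equality almost everywhere (a.e.), and $\mathcal ZA$ for its integer-valued part. It depends only on $A$ \cite[\S364]{FremlinMT}, and its countable joins are calculated a.e. Brackets, as in $[f>r]$, denote the element of $A$ on which a condition holds. We put $\coz f\equiv[f\ne0]$, and $\chi_a$ is the characteristic function of $a$. The Lindel\"of $P$-frames are the frames $L=\cH A$, and $\cR A$ is the usual $\cR L$, the frame map of $f$ being $U\mapsto\dn[f\in U]$; see \cite{MV,BWZ}.

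For a Boolean $\sigma$-ring $B$ we abbreviate $\cR(\dn a)$ to $\cR a$. For $b\le a$ we identify $\cR b$ with $\chi_b\cR a$, and we put
\[
\cR_0B\equiv\bigcup_{a\in B}\cR a.
\]
A countable subset of $\cR_0B$ lies in a single $\cR a$, so it may be handled a.e.

\section{Pointwise suprema without a unit}\label{Sec:sups}

\subsection{Pointwise suprema and cuts}

The definitions are those of \cite{BHW}, read in a larger category.

\begin{definition}
An element $g\in G$ is the \emph{pointwise join} of $Z\subseteq G$ if $\theta(g)=\bigvee\theta[Z]$ for every $\Arch$-morphism $\theta$ out of $G$. A nonempty subset of $G$ is a \emph{cut} if it has a join in some extension of $G$. We say that $G$ is \emph{pointwise complete ($\sigma$-complete)} if each (countable) cut has a pointwise join in $G$. For a $\W$-object, the qualifier \emph{in $\W$} indicates that only $\W$-morphisms and $\W$-extensions are allowed.
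\end{definition}

Cuts are downsets in \cite{BHW}, but nothing changes when a set is replaced by the downset it generates. A pointwise join is a join, as one sees by taking $\theta$ to be the identity.

\begin{example}
Pointwise joins are scarcer in $\Arch$ than in $\W$. Let $G\le\bR^{\bN}$ consist of the sequences which are eventually of the form $n\mapsto rn+s$, with unit $1$, and let $g(n)=n$. Then $g$ is the pointwise join in $\W$ of its truncates $g\wedge k$ \cite[Subsection 5.2]{BHW}. However, the $\Arch$-morphism which reads off the slope $r$ sends $g$ to $1$ and each truncate to $0$.
\end{example}

\subsection{Universally $\sigma$-complete groups}

In this subsection $G$ is universally $\sigma$-complete, and $\cB G$ is the set of its principal polars, ordered by inclusion.

\begin{lemma}\label{Lem:ring}
$\cB G$ is a Boolean $\sigma$-ring. Each countable subset of $G$ lies in a member of $\cB G$, and each member is universally $\sigma$-complete.
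\end{lemma}

\begin{proof}
Principal polars always form a distributive lattice. By (F3), the complement of $b$ in $g^{\perp\perp}\supseteq b$ is $(g-P_bg)^{\perp\perp}$. Given $g_n\in G^+$, let $y_1\equiv g_1$ and let $y_n$ be the component of $g_n$ in $(g_1\vee\dots\vee g_{n-1})^\perp$. The $y_n$'s are disjoint, so they have a join $y$. Polars are convex and closed under existing joins. Hence a polar contains $y$ iff it contains every $y_n$, and by induction this happens iff it contains every $g_n$. So $y^{\perp\perp}$ is the join of the $g_n^{\perp\perp}$'s. The last assertion holds because the members of $\cB G$ are summands.
\end{proof}

\begin{proposition}[cf.\ \cite{Fremlin75}]\label{Prop:Fremlin}
Every countable join which exists in $G$ is pointwise.
\end{proposition}

\begin{proof}
It suffices to consider a decreasing sequence $(g_n)$ with meet $0$, a morphism $\theta:G\to H$, and an element $h\in H$ with $0\le h\le\theta(g_n)$ for all $n$, and to show that $h=0$.

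Put $v\equiv g_1$ and fix $k\in\bN$. Let $v_n$ be the projection of $v$ on the polar generated by $(kg_n-v)^+$. Comparing components in that polar and in its complement gives
\[
v_n\le kg_n\le v+kv_n.
\]
Thus $(v_n)$ decreases to $0$. The elements $d_n\equiv v_n-v_{n+1}$ are disjoint, so $w\equiv\bigvee_n nd_n$ exists. For $m>n$ we have $n(v_n-v_m)=n(d_n\vee\dots\vee d_{m-1})\le w$, and therefore $nv_n\le w$. Now $kh-\theta(v)\le k\theta(v_n)$, whence
\[
n\left(kh-\theta(v)\right)^+\le k\theta(w),\qquad n\in\bN.
\]
As $H$ is archimedean, $kh\le\theta(v)$. This holds for all $k$, so $h=0$.
\end{proof}

\begin{proposition}\label{Prop:kernels}
The map $I\mapsto\bigcup I$ is an order isomorphism from $\cH\cB G$ onto the kernels of $G$. In particular, $\lambda(G)$ is the least number of elements generating $\cB G$ as a $\sigma$-ideal. Each quotient map by a kernel takes weak units to weak units.
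\end{proposition}

\begin{proof}
For a $\sigma$-ideal $I$, the set $K\equiv\bigcup I$ is a convex $\ell$-subgroup, and $a\subseteq K$ iff $a\in I$. If $f,g\in G^+$ and all the elements $(nf-g)^+$ lie in $K$, then they lie in a single $a\in I$. Since $G/a\cong a^\perp$ is archimedean, $f\in a$. So $K$ is a kernel. If $u$ is a weak unit and $f\wedge u\in K$, then $f\in(f\wedge u)^{\perp\perp}\subseteq K$, which proves the last assertion.

Conversely, a kernel $K$ is closed under existing countable joins by Proposition \ref{Prop:Fremlin}. By (F3) it contains $g^{\perp\perp}$ whenever it contains $g$. The construction of $y$ in Lemma \ref{Lem:ring} then shows that $\{a:a\subseteq K\}$ is a $\sigma$-ideal, and its union is $K$.
\end{proof}

\section{Denominators}\label{Sec:denom}

This section disposes of divisibility. In the end only one piece of information has to be recorded for each $n$, namely where the group has values outside $\frac1n\bZ$.

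\subsection{The groups $\cR_0(B,J)$}

\begin{definition}
A \emph{denominator system} on a Boolean $\sigma$-ring $B$ is a sequence $J=(J_n)_{n\in\bN}$ in $\cH B$ such that $J_m\vee J_n=J_{\gcd(m,n)}$ for all $m,n$. We put
\[
\cR_0(B,J)\equiv\left\{f\in\cR_0B:[nf\notin\bZ]\in J_n\text{ for all }n\right\},
\]
and we omit the subscript $0$ if $B$ has a top.
\end{definition}

\begin{lemma}\label{Lem:denom}
Let $J$ be a denominator system on $B$, and let $G=\cR_0(B,J)$.
\begin{enumerate}
\item $G$ is a universally $\sigma$-complete $\ell$-subgroup of $\cR_0B$ whose countable joins are calculated a.e. It contains the integer-valued functions and is closed under multiplication by each $\chi_b$.
\item The map $g^{\perp\perp}\mapsto\coz g$ is an isomorphism $\cB G\to B$.
\item $J_n=\{[nf\notin\bZ]:f\in G\}$ for all $n$.
\item $G$ is divisible iff $J_n=B$ for all $n$, that is, iff $G=\cR_0B$.
\end{enumerate}
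\end{lemma}

\begin{proof}
Suppose that $f\in\cR_0B$ is the difference, or the a.e.\ supremum, of functions $f_k$. Because $\frac1n\bZ$ is a closed subgroup of $\bR$, we have $[nf\notin\bZ]\le\bigvee_k[nf_k\notin\bZ]$. A countable set which is bounded or disjoint has a finite a.e.\ supremum, so (1) follows. Since $G$ contains all characteristic functions, $g^{\perp\perp}=\{f\in G:\coz f\le\coz g\}$, which gives (2).

For (3), fix $a\in J_{n_0}$. We first find elements $a_n\in J_n$ such that $a\le a_{n_0}$ and
\begin{equation}\label{Eq:gcd}
a_m\vee a_n=a_{\gcd(m,n)},\qquad m,n\in\bN.
\end{equation}
Put $a^0_{n_0}\equiv a$, and $a^0_n\equiv\bot$ for other $n$. Given $a^k_n\in J_n$ for all $n$, write $a^k_{\gcd(m,n)}=x_{m,n}\vee y_{m,n}$ with $x_{m,n}\in J_m$ and $y_{m,n}\in J_n$, and put
\[
a^{k+1}_n\equiv\bigvee_{l\in\bN}\left(a^k_{ln}\vee x_{n,l}\vee y_{l,n}\right).
\]
This lies in $J_n$ because $J_{ln}\subseteq J_n$. The elements $a_n\equiv\bigvee_ka^k_n$ satisfy $a_{ln}\le a_n$ and $a_{\gcd(m,n)}\le a_m\vee a_n$, hence \eqref{Eq:gcd}.

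By \eqref{Eq:gcd}, for almost every point $x$ of $a_1$ the set $\{n:x\notin a_n\}$ is either of the form $d\bN$ or empty. Let $q(x)$ be $1/d$ in the first case and $\sqrt2$ in the second, and let $q$ vanish off $a_1$. Then $[nq\notin\bZ]=a_n$ for all $n$. Hence $q\in G$, and $a=[n_0\chi_aq\notin\bZ]$. This proves (3).

Finally, if $G$ is divisible then it contains $\chi_a/2n$, so that $a\in J_n$, for all $a$ and $n$. The rest of (4) is clear.
\end{proof}

\begin{lemma}\label{Lem:mult}
Let $J$ be a denominator system on a Boolean $\sigma$-algebra $A$. If $T:\cR(A,J)\to\cR A$ is an order preserving group homomorphism with $\coz Tf\le\coz f$ for all $f$, then $Tf=f\cdot T1$ for all $f$.
\end{lemma}

\begin{proof}
Applying $T$ to $f=\chi_bf+(1-\chi_b)f$ shows that $T(\chi_bf)=\chi_bTf$. For $m\in\bZ$, $n\in\bN$, and $b=[nf\ge m]$, we have $n\chi_bf\ge m\chi_b$, hence $n\chi_bTf\ge m\chi_bT1$. The same is true with the inequalities reversed. So for almost every $x$, and all rationals $r\le f(x)\le s$, we have $r\,T1(x)\le Tf(x)\le s\,T1(x)$.
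\end{proof}

\subsection{Groups with a weak unit}

\begin{proposition}\label{Prop:unital}
Let $G$ be universally $\sigma$-complete with weak unit $u$, and let $A\equiv\cB G$. There are a unique denominator system $J$ on $A$ and a unique isomorphism $\rho:G\to\cR(A,J)$ such that $\rho(u)=1$ and $\coz\rho(g)=g^{\perp\perp}$ for all $g$.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemmas \ref{Lem:mult} and \ref{Lem:denom}(3). For existence, represent $G$ on $X$ as in (F2), and let $\mathcal N$ be the $\sigma$-ideal of meager sets. By the Baire Category Theorem, $G$ is an $\ell$-subgroup of the real functions on $X$ modulo $\mathcal N$.

We claim that countable joins in $G$ are calculated a.e. Let $(g_n)$ decrease to $0$ in $G$, and consider the closed set $F_k\equiv\{x:g_n(x)\ge1/k\text{ for all }n\}$. If it had interior, some $0<h\le u$ would vanish outside it, and then $h\le kg_n$ for all $n$, which is impossible. So $\bigcup_kF_k$ is meager, and $g_n\to0$ a.e. This proves the claim.

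Let $\Sigma$ be the family of subsets of $X$ whose characteristic function agrees a.e.\ with a member of $G$. By the claim it is a $\sigma$-algebra. Every $g\in G$ is $\Sigma$-measurable, since $\bigvee_k(k(ng-mu)^+\wedge u)$ is the characteristic function of $[g>m/n]$. Thus $G$ is an $\ell$-subgroup of $\cR(\Sigma/\mathcal N)$ containing all characteristic functions. Consequently $g^{\perp\perp}\mapsto\coz g$ identifies $A$ with $\Sigma/\mathcal N$. The projections of $G$ are the maps $g\mapsto\chi_bg$. Also, $G$ is closed under \emph{patching}: if $h_k\in G$ and the $b_k\in A$ are disjoint, then $G$ contains
\[
\sum_k\chi_{b_k}h_k=\bigvee_k\chi_{b_k}h_k^+-\bigvee_k\chi_{b_k}h_k^-.
\]

Define $J_n\equiv\{[ng\notin\bZ]:g\in G\}$. Projection and patching show that $J_n$ is a $\sigma$-ideal. For $d=\gcd(m,n)$ we have $[dg\notin\bZ]=[mg\notin\bZ]\vee[ng\notin\bZ]$, so $J$ is a denominator system. Evidently $G\subseteq\cR(A,J)$.

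Now let $f\in\cR(A,J)$. Choose $g_n\in G$ with $[ng_n\notin\bZ]=[nf\notin\bZ]$, and enumerate as $(h_k)$ the subgroup generated by $1$ and the $g_n$'s. For almost every $x$, the set $\{h_k(x):k\in\bN\}$ is a subgroup of $\bR$ containing $1$. So it is either dense or equal to some $\frac1n\bZ$. In the latter case $ng_n(x)\in\bZ$, and hence $f(x)\in\frac1n\bZ$. In both cases $f(x)$ is in its closure. For $l\in\bN$, let $f_l$ agree with $h_k$ where $k$ is the least index such that $|h_k-f|<1/l$. Then $f_l\in G$ by patching. All the $f_l$'s lie between $f_1-2$ and $f_1+2$, so $f=\bigwedge_k\bigvee_{l\ge k}f_l\in G$.
\end{proof}

\begin{example}\label{Ex:nosplit}
Let $A$ be the algebra of countable and cocountable subsets of $\omega_1$, and let each $J_n$ be the ideal of countable sets. Then $\cR(A,J)$ consists of the real functions which are constant off a countable set, the constant being an integer. It is not divisible, although each nonzero polar contains a copy of $\bR$. So it is not of the form $\cR A_1\times\mathcal ZA_2$. Compare Theorem \ref{Thm:complete}.
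\end{example}

\section{Gluing}\label{Sec:glue}

Proposition \ref{Prop:unital} describes each principal polar of a universally $\sigma$-complete group once a unit has been chosen in it. We now keep track of the choices.

\subsection{Atlases}

Let $B$ be a Boolean $\sigma$-ring. For $a\in B$, let $U(a)$ be the multiplicative group $\{s\in\cR a:s\ge0,\ \coz s=a\}$. A \emph{cocycle} on $B$ is a family $t$ of elements $t_{ab}\in U(b)$, indexed by the pairs $b\le a$, such that
\[
t_{ac}=t_{ab}t_{bc},\qquad c\le b\le a,
\]
the product being taken in $\cR_0B$. A \emph{coboundary} is a cocycle of the form $t_{ab}=s_as_b^{-1}$ with $s_a\in U(a)$. We write $H^1(B)$ for the group of cocycles modulo coboundaries.

\begin{definition}
An \emph{atlas} $\mathcal A$ on $B$ consists of a cocycle $t$ and a denominator system $J^a$ on each $\dn a$, such that the groups $C_a\equiv\cR(\dn a,J^a)$ satisfy
\[
t_{ab}C_b=\chi_bC_a,\qquad b\le a.
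\]
Its \emph{group of sections} $\Gamma\mathcal A$ is the direct limit of the $C_a$'s along the embeddings $f\mapsto t_{ab}f$. Atlases $\mathcal A$ on $B$ and $\mathcal A'$ on $B'$ are \emph{equivalent} if, after $B$ and $B'$ are identified by some isomorphism, there are $s_a\in U(a)$ such that
\[
s_aC_a=C'_a\quad\text{and}\quad s_at_{ab}=t'_{ab}s_b,\qquad b\le a.
\]
\end{definition}

\begin{proposition}\label{Prop:atlas}
$G$ is universally $\sigma$-complete iff $G\cong\Gamma\mathcal A$ for an atlas $\mathcal A$ on some $B$, and then $B\cong\cB G$. Two atlases have isomorphic groups of sections iff they are equivalent.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be an atlas on $B$. By Lemma \ref{Lem:denom}, the principal polars of $C_a$ are its summands $\chi_bC_a$, $b\le a$, and these are the images of the $C_b$'s. So each $C_b$ is a summand of $\Gamma\mathcal A$, and the $C_b$'s are exactly its principal polars. Every countable subset of $\Gamma\mathcal A$ lies in one of them. It follows that $\Gamma\mathcal A$ is archimedean and universally $\sigma$-complete, with $\cB\Gamma\mathcal A\cong B$.

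Conversely, let $G$ be universally $\sigma$-complete, and choose a weak unit $u_a$ of each $a\in\cB G$. Proposition \ref{Prop:unital} provides isomorphisms $\rho_a:a\to C_a=\cR(\dn a,J^a)$. For $b\le a$ put $t_{ab}\equiv\rho_a(u_b)\in U(b)$. Lemma \ref{Lem:mult}, applied to $\rho_a\rho_b^{-1}$, gives
\[
\rho_a(g)=t_{ab}\,\rho_b(g),\qquad g\in b.
\]
Taking $g=u_c$ shows that $t$ is a cocycle, and $t_{ab}C_b=\rho_a[b]=\chi_bC_a$. So we have an atlas, and the $\rho_a$'s combine to an isomorphism of $G$ with its group of sections.

An equivalence of atlases induces an isomorphism of the direct limits. In the other direction, an isomorphism $\Gamma\mathcal A\to\Gamma\mathcal A'$ induces one of the rings of principal polars. Once these are identified, it restricts to isomorphisms $C_a\to C'_a$ which preserve $\coz$. By Lemma \ref{Lem:mult} these are multiplications by elements $s_a\in U(a)$. Their compatibility with the embeddings is the equation $s_at_{ab}=t'_{ab}s_b$.
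\end{proof}

\begin{corollary}\label{Cor:H1}
The isomorphism classes of divisible universally $\sigma$-complete groups $G$ with $\cB G\cong B$ correspond to the orbits in $H^1(B)$ of the automorphism group of $B$. The trivial class corresponds to $\cR_0B$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem:denom}(4), $\Gamma\mathcal A$ is divisible iff $C_a=\cR a$ for all $a$. Such an atlas is nothing but a cocycle.
\end{proof}

\subsection{When the cocycle can be removed}

Let $G$ be universally $\sigma$-complete. A \emph{gauge} on $G$ is a choice of a weak unit $e_a$ in each $a\in\cB G$ such that $P_be_a=e_b$ whenever $b\le a$. Following Ball \cite{Ball21}, a \emph{truncation} is an operation $g\mapsto\overline g$ on $G^+$ such that, for all $g,h\in G^+$,
\begin{enumerate}
\item[(T1)] $g\wedge\overline h\le\overline g\le g$,
\item[(T2)] $\overline g=0$ implies $g=0$, and
\item[(T3)] $\overline{ng}=ng$ for all $n$ implies $g=0$.
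\end{enumerate}
A \emph{compatible reduced $f$-ring multiplication} is a multiplication which makes the $\ell$-group $G$ an $f$-ring without nonzero nilpotents.

\begin{proposition}\label{Prop:gauge}
For a universally $\sigma$-complete $G$ with $B\equiv\cB G$, conditions (1)--(3) are equivalent. If $G$ is divisible then all five are equivalent.
\begin{enumerate}
\item $G$ has a gauge.
\item $G\cong\cR_0(B,J)$ for a denominator system $J$ on $B$.
\item $G$ admits a truncation.
\item $G\cong\cR_0B$.
\item $G$ admits a compatible reduced $f$-ring multiplication.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and take $u_a=e_a$ in the proof of Proposition \ref{Prop:atlas}. Then $t_{ab}=\chi_b$, so $G\cong\bigcup_aC_a\subseteq\cR_0B$ and $C_b=\chi_bC_a$. Lemma \ref{Lem:denom}(3) gives $J^b_n=J^a_n\cap\dn b$. Hence the sets $J_n\equiv\bigcup_aJ^a_n$ form a denominator system with $\bigcup_aC_a=\cR_0(B,J)$. This is (2), and (2) implies (3) by means of $\overline f\equiv f\wedge\chi_{\coz f}$.

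Assume (3). Identify $a\in B$ with $\cR(\dn a,J^a)$, put $h_n\equiv\overline{n\chi_a}\in a$, and let $b\equiv[\sup_nh_n=\infty]$. For each $k$, (T1) gives
\[
k\chi_b=\bigvee_n(k\chi_b\wedge h_n)\le\overline{k\chi_b}\le k\chi_b,
\]
so $b=\bot$ by (T3). Thus the $h_n$'s are bounded by an integer-valued function, and they have a join $e_a\in a$. For $0\le g\in a$, two more uses of (T1) give
\[
g\wedge e_a=\bigvee_n(g\wedge h_n)\le\overline g
\quad\text{and}\quad
\overline g=\bigvee_n(n\chi_a\wedge\overline g)\le e_a.
\]
So $\overline g=g\wedge e_a$, and $e_a$ is a weak unit of $a$ by (T2). For $c\le a$, the element $g\equiv e_c+P_ce_a$ of $c$ satisfies $e_c=g\wedge e_c=\overline g=g\wedge e_a=P_ce_a$. This proves (1).

Now let $G$ be divisible. Then (2) implies (4) by Lemma \ref{Lem:denom}(4), and (4) clearly implies (5). Let $*$ be a multiplication as in (5), and identify $a\in B$ with $\cR a$. In an $f$-ring, multiplication on either side by a positive element maps each polar into itself. Two applications of Lemma \ref{Lem:mult} therefore give $f*g=wfg$ on $a$, where $w\equiv\chi_a*\chi_a\ge0$. Since there are no nilpotents, $\coz w=a$. So the ring $a$ has an identity $e_a\equiv w^{-1}$, which is a weak unit of $a$. For $b\le a$, the element $P_be_a=\chi_bw^{-1}$ is an identity for $b$, and hence equals $e_b$. This proves (1).
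\end{proof}

\begin{proposition}\label{Prop:aleph1}
A universally $\sigma$-complete $G$ with $\lambda(G)\le\aleph_1$ has a gauge.
\end{proposition}

\begin{proof}
Let $\{a_\alpha:\alpha<\omega_1\}$ generate $\cB G$ as a $\sigma$-ideal, and put $b_\alpha\equiv a_\alpha\smallsetminus\bigvee_{\beta<\alpha}a_\beta$. The $b_\alpha$'s are disjoint, and $a_\alpha\le\bigvee_{\beta\le\alpha}b_\beta$ by induction. So each $a\in\cB G$ lies below the join of countably many $b_\alpha$'s and is disjoint from the others. Choose a weak unit $v_\alpha$ of $b_\alpha$, and put $e_a\equiv\bigvee_\alpha P_av_\alpha$. This is a disjoint join with only countably many nonzero terms, and it is a weak unit of $a$. Since projections preserve joins, $P_be_a=e_b$ for $b\le a$.
\end{proof}

\section{Groups without a gauge}\label{Sec:examples}

\subsection{The construction}

Let $D$ be the set of ordered pairs of distinct elements of $\omega_2$, and let $\Omega$ be the disjoint union of $\omega_2$ and $D$.

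\begin{definition}
For a function $c:D\to(0,\infty)$, let $G_c$ be the set of those $f\in\bR^\Omega$ for which there is a countable $S\subseteq\omega_2$, called a \emph{base} of $f$, such that
\[
f(i)=0\ \text{ if }i\notin S,\qquad
f(i,j)=f(i)\ \text{ if }j\notin S,\qquad
f(i,j)=c(i,j)f(j)\ \text{ if }i\notin S.
\]
We write $G_{\mathbf1}$ and $G_{\mathbf2}$ when $c$ is constantly $1$ or $2$.
\end{definition}

Every function supported on a countable subset of $D$ lies in $G_c$. So does the function $g_i$, with base $\{i\}$, which is given by
\[
g_i(i)=g_i(i,j)=1,\qquad g_i(j,i)=c(j,i),\qquad j\ne i,
\]
and which vanishes elsewhere. For $i\ne j$, the supports of $g_i$ and $g_j$ meet in $\{(i,j),(j,i)\}$.

\begin{lemma}\label{Lem:Gc}
$G_c$ is a universally $\sigma$-complete vector lattice, and its countable joins are those of $\bR^\Omega$. Its cardinality is $\max(\aleph_2,2^{\aleph_0})$, and $\lambda(G_c)\le\aleph_2$. Up to isomorphism, $\cB G_c$ does not depend on $c$.
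\end{lemma}

\begin{proof}
A countable superset of a base is a base, so countably many elements have a common base. The defining equations are preserved by linear combinations and by suprema in $\bR^\Omega$. This proves the first sentence. An element is determined by a base $S$ and its values on $S$ and on the pairs from $S$. So $|G_c|=\aleph_2^{\aleph_0}=\max(\aleph_2,2^{\aleph_0})$.

By (F3), $f^{\perp\perp}$ consists of the elements whose support lies in that of $f$, and the projection onto it is restriction to that support. Thus $\cB G_c$ is the ring of supports. An element with base $S$ is supported in the union of the supports of the $g_i$'s, $i\in S$, whence $\lambda(G_c)\le\aleph_2$. Finally, let $f\in G_c$ have base $S$, and let $c'$ be another function. Multiplying $f(i,j)$ by $c'(i,j)/c(i,j)$ whenever $i\notin S$ produces a member of $G_{c'}$ with the same support.
\end{proof}

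\begin{proposition}\label{Prop:free}
There is no family $(w_i)_{i<\omega_2}$ in $G_{\mathbf2}$ such that $w_i(i)\ne0$ for all $i$, and such that $w_i$ and $w_j$ agree at $(i,j)$ and $(j,i)$ for all $i\ne j$. In particular, $G_{\mathbf2}$ has no gauge.
\end{proposition}

\begin{proof}
Given such a family, let $S_i$ be a base of $w_i$. Choose $j<\omega_2$ outside $\omega_1\cup\bigcup_{i<\omega_1}S_i$, and then choose $i<\omega_1$ outside $S_j$. Since $j\notin S_i$ and $i\notin S_j$,
\[
w_i(i)=w_i(i,j)=w_j(i,j)=2w_j(j),
\]
and symmetrically $w_j(j)=2w_i(i)$. This forces $w_i(i)=0$, a contradiction. A gauge would supply such a family, namely the units it assigns to the polars $g_i^{\perp\perp}$.
\end{proof}

\subsection{An invariant}

Say that $\{i,j\}$ is \emph{$c$-twisted} if $c(i,j)c(j,i)\ne1$. Let $E(c)$ be the set of $\delta<\omega_2$ for which there is some $i\ge\delta$ such that $\{i,j\}$ is $c$-twisted for uncountably many $j<\delta$.

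\begin{lemma}\label{Lem:invariant}
If $G_c\cong G_{c'}$ then $E(c)$ and $E(c')$ agree on a closed unbounded subset of $\omega_2$.
\end{lemma}

\begin{proof}
Let $\varphi:G_c\to G_{c'}$ be an isomorphism, and write $g'_i$ for the generators of $G_{c'}$ defined above. Every nonzero element is nonzero somewhere on $D$, so the minimal nonzero polars are the lines $\bR\chi_{\{p\}}$, $p\in D$. Now $\varphi$ permutes these, commutes with the projections onto them, and is linear on each, being additive and monotone. So there are a permutation $\tau$ of $D$ and numbers $\nu_p>0$ with
\[
\varphi(f)(\tau p)=\nu_pf(p),\qquad f\in G_c,\ p\in D.
\]

Restriction to $\omega_2$ maps $G_c$ onto the $\ell$-group of countably supported real functions on $\omega_2$. Its kernel consists of the elements supported on countable subsets of $D$, that is, of the elements whose polars are countable joins of atoms. The same holds for $G_{c'}$. Hence $\varphi$ induces an automorphism of the countably supported functions, and this too permutes minimal polars. So there are a permutation $\pi$ of $\omega_2$ and numbers $\mu_i>0$ such that $\varphi(g_i)-\mu_ig'_{\pi i}$ is supported on a countable set $X_i\subseteq D$. Let $S_i$ be the countable set of coordinates of the pairs in $\tau^{-1}[X_i]$.

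Suppose that $i\ne j$, $j\notin S_i$, and $i\notin S_j$. For $p\in\{(i,j),(j,i)\}$ we then have
\[
\nu_pg_i(p)=\mu_ig'_{\pi i}(\tau p),\qquad \nu_pg_j(p)=\mu_jg'_{\pi j}(\tau p).
\]
So $\tau$ maps $\{(i,j),(j,i)\}$ onto $\{(\pi i,\pi j),(\pi j,\pi i)\}$. Moreover, $g_j/g_i$ is constant on the first set iff $g'_{\pi j}/g'_{\pi i}$ is constant on the second. The two values of $g_j/g_i$ are $c(i,j)$ and $1/c(j,i)$. Therefore $\{i,j\}$ is $c$-twisted iff $\{\pi i,\pi j\}$ is $c'$-twisted.

The ordinals $\delta<\omega_2$ such that $\pi[\delta]=\delta$ and $S_j\subseteq\delta$ for all $j<\delta$ form a closed unbounded set. For such a $\delta$ and any $i\ge\delta$, the preceding paragraph applies to every $j<\delta$ outside the countable set $S_i$. So $\delta\in E(c)$ iff $\delta\in E(c')$.
\end{proof}

\begin{proposition}\label{Prop:many}
There are $2^{\aleph_2}$ pairwise nonisomorphic groups $G_c$ without a gauge.
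\end{proposition}

\begin{proof}
For each $\delta<\omega_2$ of cofinality $\omega_1$, fix a cofinal subset $Y_\delta\subseteq\delta$ of order type $\omega_1$. Given a set $T$ of such ordinals, let $c_T(i,j)$ be $2$ if $i\in T$ and $j\in Y_i$, and $1$ otherwise. For $j<i$, the pair $\{i,j\}$ is $c_T$-twisted iff $i\in T$ and $j\in Y_i$. Since $Y_i\cap\delta$ is countable for $\delta<i$, we get $E(c_T)=T$.

The ordinals of cofinality $\omega_1$ form a stationary subset of $\omega_2$, and so can be split into $\aleph_2$ disjoint stationary sets \cite[Chapter 8]{Jech}. Let $T$ range over the $2^{\aleph_2}$ unions of these. By Lemma \ref{Lem:invariant} the groups $G_{c_T}$ are pairwise nonisomorphic. By Lemma \ref{Lem:Gc} and Proposition \ref{Prop:gauge}(4), at most one of them has a gauge.
\end{proof}

\section{Pointwise completeness in $\Arch$}\label{Sec:main}

\subsection{Countable cuts}

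One more lemma is needed for the main theorem.

\begin{lemma}\label{Lem:cut}
Let $G$ be universally $\sigma$-complete. A nonempty countable subset of $G$ with an upper bound in some extension has a pointwise join in $G$.
\end{lemma}

\begin{proof}
Let $\{z_n\}$ be the subset, and let $h$ be an upper bound in $H\ge G$. By Lemma \ref{Lem:ring} and Proposition \ref{Prop:unital}, the $z_n$'s lie in a summand of the form $\cR(A,J)$. Put $b\equiv[\sup_nz_n=\infty]$. For each $k$ we have $k\chi_b=\bigvee_n(k\chi_b\wedge z_n^+)$ in $G$, and hence in $H$ by Proposition \ref{Prop:Fremlin}. So $k\chi_b\le h^+$ for all $k$, and $b=\bot$. Thus the $z_n$'s are bounded by an integer-valued function, which lies in $G$. Their join therefore exists in $G$, and it is pointwise by Proposition \ref{Prop:Fremlin}.
\end{proof}

\begin{theorem}\label{Thm:main}
For an arbitrary archimedean $\ell$-group $G$, conditions (1)--(3) are equivalent.
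\begin{enumerate}
\item $G$ is pointwise $\sigma$-complete.
\item $G$ is conditionally and laterally $\sigma$-complete.
\item $G$ is isomorphic to the group of sections of an atlas on a Boolean $\sigma$-ring $B$.
\end{enumerate}
The atlas is unique up to equivalence, and $\cH B$ is the frame of kernels of $G$. If $\lambda(G)\le\aleph_1$, these conditions are equivalent to the following one.
\begin{enumerate}
\item[(4)] $G\cong\cR_0(B,J)$ for a denominator system $J$ on a Boolean $\sigma$-ring $B$.
\end{enumerate}
If $G$ is a $\W$-object, they are equivalent to each of the following.
\begin{enumerate}
\item[(5)] $G$ is pointwise $\sigma$-complete in $\W$.
\item[(6)] $G$ is $\W$-isomorphic to $\{f\in\cR L:f(\bR\smallsetminus\frac1n\bZ)\le j_n\text{ for all }n\}$ for a Lindel\"of $P$-frame $L$ and elements $j_n\in L$ such that $j_m\vee j_n=j_{\gcd(m,n)}$.
\end{enumerate}
The pair $(L,(j_n))$ in (6) is unique up to isomorphism.
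\end{theorem}

\begin{proof}
By (F1), nonempty bounded sets and nonempty disjoint sets are cuts, in $\W$ as well as in $\Arch$. So each of (1) and (5) implies (2). Lemma \ref{Lem:cut} shows that (2) implies (1) and (5). The equivalence of (2) with (3) and the uniqueness of the atlas are Proposition \ref{Prop:atlas}, and the kernels are described in Proposition \ref{Prop:kernels}.

The groups in (6) are the groups $\cR(A,J)$, with $L=\cH A$ and $j_n=J_n$. Hence each of (4) and (6) implies (2) by Lemma \ref{Lem:denom}. If $\lambda(G)\le\aleph_1$ then (2) implies (4) by Propositions \ref{Prop:aleph1} and \ref{Prop:gauge}. For a $\W$-object, (2) implies (6), with the stated uniqueness, by Proposition \ref{Prop:unital} and Lemma \ref{Lem:denom}(2).
\end{proof}

The restriction on $\lambda(G)$ cannot be relaxed, even for vector lattices. We recall from \cite{BH90} that an object of $\Arch$ is epicomplete iff it is divisible and conditionally and laterally $\sigma$-complete, and that the epicomplete objects form a monoreflective subcategory.

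\begin{theorem}\label{Thm:sharp}
Let $G$ range over the epicomplete objects of $\Arch$, that is, over the divisible pointwise $\sigma$-complete groups.
\begin{enumerate}
\item If $\lambda(G)\le\aleph_1$ then $G\cong\cR_0\cB G$, and so $G$ admits a truncation and a compatible reduced $f$-ring multiplication.
\item There are $2^{\aleph_2}$ pairwise nonisomorphic $G$ with $\lambda(G)=\aleph_2$, all with the same frame of kernels, which admit neither.
\item The least cardinality of a $G$ admitting no compatible reduced $f$-ring multiplication is $\max(\aleph_2,2^{\aleph_0})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{Prop:aleph1} and \ref{Prop:gauge}. The groups of Proposition \ref{Prop:many} witness (2), by Lemma \ref{Lem:Gc}, Propositions \ref{Prop:kernels} and \ref{Prop:gauge}, and part (1). They have cardinality $\max(\aleph_2,2^{\aleph_0})$. On the other hand, a $G$ as in (3) has $|G|\ge\lambda(G)\ge\aleph_2$ by (1). It also contains a nonzero group $\cR a$, and with it a copy of $\bR$.
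\end{proof}

Let $F_\kappa$ be the free epicomplete object on generators $x_i$, $i<\kappa$. This is the epicomplete reflection of the free abelian $\ell$-group on those generators.

\begin{corollary}
$F_\kappa$ admits a compatible reduced $f$-ring multiplication iff $\kappa\le\aleph_1$.
\end{corollary}

\begin{proof}
The kernel $K$ generated by the $x_i$'s is epicomplete, by Proposition \ref{Prop:kernels} and Lemma \ref{Lem:ring}. So there is a morphism $F_\kappa\to K$ fixing the generators, and by freeness it is the identity. Thus $\lambda(F_\kappa)\le\kappa$, and Theorem \ref{Thm:sharp}(1) applies if $\kappa\le\aleph_1$.

Let $\kappa\ge\aleph_2$. By Proposition \ref{Prop:gauge} it is enough to rule out a gauge. Given one, let $e_i$ be the unit it assigns to $x_i^{\perp\perp}$. Then
\[
|x_i|=\bigvee_n(|x_i|\wedge ne_i)\quad\text{and}\quad|e_i-e_j|\wedge|x_i|\wedge|x_j|=0.
\]
Let $\theta:F_\kappa\to G_{\mathbf2}$ send $x_i$ to $g_i$ for $i<\omega_2$, and the other generators to $0$. It preserves both equations, the first by Proposition \ref{Prop:Fremlin}. So the elements $w_i\equiv\theta(e_i)$, $i<\omega_2$, contradict Proposition \ref{Prop:free}.
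\end{proof}

\subsection{Arbitrary cuts}

Pointwise joins in unital vector lattices are known to have countable character; see the section on pointwise convergence in \cite{BH26}. The same phenomenon lies behind the next theorem.

\begin{theorem}\label{Thm:complete}
For an arbitrary archimedean $\ell$-group $G$, these conditions are equivalent.
\begin{enumerate}
\item $G$ is pointwise complete.
\item Each cut of cardinality at most $\aleph_1$ has a pointwise join in $G$.
\item $G$ is conditionally and laterally $\sigma$-complete, and its disjoint subsets are countable.
\item $G\cong\cR A_1\times\mathcal ZA_2$ for complete Boolean algebras $A_1$ and $A_2$ satisfying the countable chain condition.
\end{enumerate}
For a $\W$-object the equivalence persists when (1) and (2) are read in $\W$.
\end{theorem}

\begin{proof}
In either category (1) implies (2). Assume (2), in either category. Then $G$ is universally $\sigma$-complete by Theorem \ref{Thm:main}. Suppose that $Z$ is a disjoint set of $\aleph_1$ nonzero elements. It is a cut by (F1), so it has a pointwise join $g$. Let $K$ be the union of the $\sigma$-ideal of $\cB G$ generated by the polars $z^{\perp\perp}$, $z\in Z$. Each member of $K$ is disjoint from all but countably many members of $Z$, so $g\notin K$. By Proposition \ref{Prop:kernels}, the map $G\to G/K$ is a morphism of the category in question. It sends $Z$ to $\{0\}$ but does not send $g$ to $0$. This contradiction proves (3).

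Assume (3), and put $A\equiv\cB G$. A maximal antichain in a $\sigma$-ideal of $A$ is countable, and its join is the largest element of that ideal. So every $\sigma$-ideal is principal, and $A\cong\cH A$ is a complete Boolean algebra with the countable chain condition. Thus $G$ has a weak unit, and we may take $G=\cR(A,J)$ with $J_n=\dn a_n$. The $a_n$'s satisfy \eqref{Eq:gcd}. Let $b\equiv\bigwedge_na_n$, with complement $b'$. At almost every point $x$ of $b'$ we have $\{n:x\notin a_n\}=d(x)\bN$ for some $d(x)\in\bN$. So $G$ consists of the $f\in\cR A$ such that $df$ is integer-valued on $b'$, and $G\cong\cR(\dn b)\times\mathcal Z(\dn b')$. This is (4), and (4) clearly implies (3).

Still assuming (3), let $Z$ be a cut. For each rational $r$, the $\sigma$-ideal generated by the elements $[z>r]$, $z\in Z$, is principal, and so is generated by countably many of them. Hence there is a nonempty countable $Z_0\subseteq Z$ with
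\[
[z>r]\le\bigvee_{y\in Z_0}[y>r],\qquad z\in Z,\ r\in\mathbb Q.
\]
By Lemma \ref{Lem:cut}, $Z_0$ has a pointwise join $g\in G$, and the display shows that $g$ is an upper bound of $Z$. So $g$ is the pointwise join of $Z$. This proves (1) in both categories.
\end{proof}

\begin{corollary}\label{Cor:reflect}
In both $\Arch$ and $\W$, the pointwise $\sigma$-complete objects form a monoreflective full subcategory, whereas the pointwise complete objects do not form a reflective one.
\end{corollary}

\begin{proof}
The universally $\sigma$-complete objects are closed under products, and under equalizers by Proposition \ref{Prop:Fremlin}. Let $\theta:G\to H$ be a morphism into such an object. Closing $\theta[G]$ under the $\ell$-group operations and existing countable joins yields a universally $\sigma$-complete subobject of cardinality at most $(|G|+\aleph_0)^{\aleph_0}$. So Freyd's Adjoint Functor Theorem provides a reflection, and it is monic by (F1). By Theorem \ref{Thm:complete}, $\bR$ is pointwise complete and $\bR^{\omega_1}$ is not, so the pointwise complete objects are not closed under products.
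\end{proof}

\begin{remarks}
We close by comparing these results with the statements in the arXiv version of \cite{BHW}.
\begin{enumerate}
\item Divisibility is assumed in the abstract of \cite{BHW}, though it is not repeated in \cite[7.3.2]{BHW}. It is needed there, since $\bZ$ is pointwise complete.

\item The boolean frame $L$ in \cite[7.3.2]{BHW} has to be the Madden frame, and hence Lindel\"of. Indeed, $\bR^{\omega_1}$ is $\cR L$ for $L$ the power set of $\omega_1$, and it is not pointwise complete in $\W$. By Corollary \ref{Cor:reflect}, the reflectivity announced in the introduction of \cite{BHW} holds in the countable case only.

\item A third condition in \cite[7.3.2]{BHW} refers to mobile downsets, those $Z$ with $Z+g\nsubseteq Z$ for all $g>0$. We have left it out because such a set need not be a cut. The downset of $\bR^2$ generated by $\{(n,-n):n\in\bZ\}$ is mobile, and it has no upper bound in any archimedean extension.
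\end{enumerate}
\end{remarks}

\end{document}
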